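# Poisson level statistics of interacting trapped bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spectral fluctuations are the standard test of regularity and chaos in quantum systems. For interacting bosons in a trap, numerical work has suggested that high-lying levels are uncorrelated, but a derivation has been missing. We give one for $N$ bosons in a three-dimensional harmonic trap in the mean-field regime. The trap and the pair potential receive independent, local, arbitrarily small random perturbations. For almost every resulting Hamiltonian, the unfolded levels have Poisson correlations of all orders. In particular $P(s)=e^{-s}$ and $\langle\Delta_3(L)\rangle=L/15$. For repulsive interactions of positive type and any strength, this holds for the lowest $M$ exact $N$-body levels whenever $M\to\infty$ and $M\log^2M=o(\sqrt N)$. It also holds for stable attractive condensates if $N$ grows fast enough with $M$.

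## I. Introduction

Generic integrable systems are expected to have Poisson level statistics [1], and chaotic systems to follow random matrix theory [2]. A trapped Bose gas is not integrable, but its excitations are nearly free quasiparticles when the particle number is large. It is therefore not obvious which law applies.

Chakrabarti, Biswas, Kota, Roy and Haldar [3] studied this question with an approximate hyperspherical method (see also [4]). They found level repulsion at low energy and a nearly Poisson spacing distribution for high levels, and noted the absence of a rigorous derivation. Talib and Ahsan [5] later diagonalized systems of up to 20 bosons in two dimensions. Without rotation, they found Poisson statistics at moderate coupling. Noninteracting particles were studied in [6].

Proofs are available in other settings. Poisson pair correlation is known for certain flat tori [7,8] and for the three-particle Sutherland model [9], but pair correlation does not determine $P(s)$. Full Poisson limits are known for lattice points in random domains [10], for classical spin energies [11,12] and for the quantum sun model [13]. We know of no earlier proof of a limiting spacing law for a trapped interacting gas.

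In the present work we prove the full Poisson law for such a gas. The statistics are taken along the spectrum of one Hamiltonian, with no ensemble average. The obstacle is that the level spacing at excitation energy $E$ is $\exp(-cE^{3/4})$, so all quasiparticle frequencies must be controlled together. A single degeneracy among them destroys the result. We show that short-wavelength changes of the trap allow the pair potential to move the frequencies independently, and that this independence forces Poisson statistics.

The passage from $N$ particles to quasiparticles is taken from [14,15]. Sorting tuples of levels by their rank is an idea from the random energy model [11,12]. A qualitative independence of eigenvalue variations was proved for Dirichlet Laplacians in [16].

Section II describes the many-body problem. Section III specifies the potentials and treats the quasiparticle energies. Section IV states and proves the result on level statistics, and Sec. V concludes.

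## II. Many-body framework

Let $h=-\Delta+\sum_{i=1}^3\omega_i^2x_i^2$, with arbitrary $\omega_i>0$. We consider

$$H_N=\sum_{i=1}^N(h+U)_i+\frac1{N-1}\sum_{i<j}v(x_i-x_j)\tag{1}$$

on symmetric wave functions. Here $U$ is bounded and Lipschitz, and $v$ is bounded and even.

Let $\varphi>0$ be a normalized minimizer of the Hartree energy $\langle\varphi,(h+U)\varphi\rangle+\frac12\langle|\varphi|^2,v*|\varphi|^2\rangle$. Put

$$D=h+U+v*\varphi^2-\mu,\qquad K(x,y)=\varphi(x)v(x-y)\varphi(y),$$

where $\mu$ is fixed by $D\varphi=0$. We call $(U,v)$ *stable* if the minimizer is unique up to a phase and $D+2K>0$ on $\varphi^\perp$. We call $v$ *repulsive* if $v\ge0$ and $\hat v\ge0$. In that case stability is automatic.

The quasiparticle energies $0<e_1\le e_2\le\cdots$ are the square roots of the eigenvalues of

$$A=D^{1/2}(D+2K)D^{1/2}\quad\text{on }\varphi^\perp .$$

Let $0=E_1\le E_2\le\cdots$ list the sums $n\cdot e=\sum_jn_je_j$ over occupation numbers $n_j\in\mathbb N_0$. Let $E_k^{(N)}$ be the $k$th eigenvalue of $H_N$, measured from the ground state. Both lists include multiplicities. We use two known results.

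**(B1)** For a stable pair, $E_k^{(N)}\to E_k$ for every $k$ [15]. The condensation hypothesis of [15] follows from uniqueness of $\varphi$ [17], and the limiting quadratic Hamiltonian is diagonalized in [14,18].

**(B2)** For repulsive $v$, $E_k^{(N)}=E_k+O(E_k^{3/2}N^{-1/2})$, with a constant depending only on $(U,v)$ [14, Theorem 1]. We need this only for $E_k\le\log^2N$.

## III. Choice of potentials and the quasiparticle energies

### A. The ensemble

Fix a real $\chi\in C_c^\infty((-\pi,\pi)^3)$ with $\sum_{z\in\mathbb Z^3}\chi_z^2=1$, where $\chi_z(x)=\chi(x-z)$. For $\alpha=(z,q)\in\mathbb Z^6$ and integers $k\ge1$, define

$$u_\alpha=\chi_z\,(\cos q\cdot x+\sin q\cdot x),\qquad v_k=e^{-|x|^2}\frac{\sin k|x|}{k|x|}.$$

Expanding each $\chi_zg$ in a Fourier series gives

$$g=(2\pi)^{-3}\sum_\alpha\langle u_\alpha,g\rangle u_\alpha,\qquad \sum_\alpha|\langle u_\alpha,g\rangle|^2=(2\pi)^3\|g\|_2^2 .\tag{2}$$

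Take any stable pair $(U_0,v_0)$, for example $U_0=0$ with a repulsive $v_0$. Fix $\nu\ge8$, write $\langle\alpha\rangle=(1+|\alpha|^2)^{1/2}$, and set

$$U=U_0+\varepsilon\sum_\alpha\langle\alpha\rangle^{-\nu}\xi_\alpha u_\alpha,\qquad v=v_0+\varepsilon\sum_kk^{-\nu}\big(e^{-|x|^2}+\eta_kv_k\big).\tag{3}$$

The $\xi_\alpha$ and $\eta_k$ are independent and uniform on $[0,1]$. If $v_0$ is central, so is $v$. If $v_0$ is repulsive, so is $v$, and any $\varepsilon>0$ is allowed. Otherwise we take $\varepsilon>0$ so small that every pair (3) is stable. This is possible because minimizers converge as $\varepsilon\to0$ and are locally unique by the implicit function theorem.

The pairs (3) form a compact set in the supremum norm, and the traps have a common Lipschitz bound. The constants $c,C$ below are uniform on this set.

Let $\mathcal H^r$ be the Sobolev scale with norm $\|h^{r/2}f\|_2$, and let $H^r$ be the ordinary one. Stability makes the linearized Hartree equation, together with the normalization of $\varphi$, invertible. Hence $\varphi\in\mathcal H^2$ and $\mu$ extend holomorphically to an $L^\infty\times L^\infty$ ball of fixed radius about each pair. Pairings are extended bilinearly. Put

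$$Q=1-|\varphi\rangle\langle\varphi|,\qquad L_-=D+|\varphi\rangle\langle\varphi|,\qquad L_+=L_-+2QKQ .$$

On the ensemble, $ch\le L_\pm\le Ch$, and $L_\pm-h$ is bounded on both $L^2$ and $\mathcal H^1$.

The identity $\varphi=e^{-D}\varphi$, with the Feynman–Kac and Mehler formulas, gives

$$ce^{-C|x|^2}\le\varphi(x)\le Ce^{-c|x|^2}.\tag{4}$$

Also $D^2-2\|K\|D\le A\le D^2+2\|K\|D$. Comparison with the oscillator spectrum then gives, for some $\kappa>0$,

$$e_j\ge c,\qquad|e_j-\kappa j^{1/3}|\le C.\tag{5}$$

The aim of this section is the following smoothness property.

**Proposition 1.** *Let $J$ be large and let $y\in\mathbb R^J$ satisfy $|y|\le\exp(-J^{0.36})$. The law of $(e_1,\dots,e_J)$ and its translate by $y$ are within $\exp(-J^{1/3})$ in total variation.*

For the rest of this section, $X\lesssim Y$ means $|X|\le e^{CJ^{1/3}}Y$, and

$$\Lambda=\lceil\exp(J^{0.35})\rceil .$$

Every fixed positive power of $\Lambda$ thus dominates the factors hidden in $\lesssim$.

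### B. Reduction to a finite matrix

The operator $S=QL_+^{-1}L_-^{-1}$ on $\mathcal H^1$ has nonzero eigenvalues $e_j^{-2}$. Its eigenvectors are $f_j=D^{1/2}\psi_j$, where the $\psi_j$ are real orthonormal eigenvectors of $A$. It is symmetric for both $\langle\cdot,L_+\cdot\rangle$ and $\langle\cdot,L_-^{-1}\cdot\rangle$.

Fix a base point in the ensemble. By (5), each of the ranges $[J,2J)$ and $[2J,4J)$ contains a $J'$ with $e_{J'+1}-e_{J'}\ge cJ^{-2/3}$. The Riesz projection $\Pi$ of $S$ onto the first $J'$ modes is therefore holomorphic in a ball of radius $J^{-C}$.

Continue $f_1,\dots,f_{J'}$ to such a ball by applying $\Pi$ and orthonormalizing symmetrically for $\langle\cdot,L_-^{-1}\cdot\rangle$. Then

$$L_+f_i=\sum_j\mathcal A_{ij}L_-^{-1}f_j,\qquad \mathcal A_{ij}=\langle f_i,L_+f_j\rangle .\tag{6}$$

The symmetric matrix $\Omega=\mathcal A^{1/2}$ has eigenvalues $e_1,\dots,e_{J'}$. Define the density fluctuations $\rho_i=\varphi f_i$.

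By (6), and because $H^2$ is an algebra, $\Omega$, $f_i\in\mathcal H^2$ and $\rho_i\in H^2$ are holomorphic and $\lesssim1$ on the ball. By Cauchy's estimates, their derivatives of any fixed order are $\lesssim1$ on half the ball. At the base point $h\varphi$ and $hf_i$ lie in $\mathcal H^1$, so $\|\rho_i\|_{H^3}\lesssim1$.

Put $B_k(g,g')=\iint g(x)v_k(x-y)g'(y)\,dx\,dy$. The variation

$$(\delta U,\delta v)=(-v_k*\varphi^2,\ v_k)$$

leaves $\varphi$ and $L_-$ unchanged. At the base point, $(\delta\Pi)f_i$ lies in the range of $1-\Pi$, which is orthogonal to the $f_j$ for both forms. Consequently

$$\delta\Omega_{ij}=\frac{2B_k(\rho_i,\rho_j)}{e_i+e_j}.\tag{7}$$

We shall show that these variations span all symmetric matrices. We have

$$0\le\hat v_k(p)=\pi^{3/2}\,\frac{e^{-(|p|-k)^2/4}-e^{-(|p|+k)^2/4}}{k|p|}\le Ck^{-2}e^{-(|p|-k)^2/8},\tag{8}$$

and so, for $0\le a,b\le3$,

$$|B_k(g,g')|\le Ck^{-2-a-b}\|g\|_{H^a}\|g'\|_{H^b}.\tag{9}$$

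### C. Response to a short-wavelength potential

**Lemma 1.** *Let $W=u_{(z,q)}$ with $\Lambda/2\le|q|\le3\Lambda$. Let $\partial$ be the derivative at the base point in the direction $\delta U=W$. Then*

$$\big\|\partial\rho_i+2|q|^{-2}W\rho_i\big\|_{H^2}\lesssim\Lambda^{-1}.$$

*Proof.* One integration by parts gives $\|W\|_{\mathcal H^1\to\mathcal H^{-1}}\le C/\Lambda$. The linearized Hartree equation

$$(D+2K)\partial\varphi-(\partial\mu)\varphi=-W\varphi,\qquad\partial\varphi\perp\varphi,$$

then gives $\|\partial\varphi\|_{\mathcal H^1}+|\partial\mu|\le C/\Lambda$. Thus $\partial L_\pm-W$ has norm $O(1/\Lambda)$ on $L^2$, and $\partial S$ has norm $O(1/\Lambda)$ on $\mathcal H^1$. The contour formula for $\Pi$ yields $\|\partial f_i\|_{\mathcal H^1}+\|\partial\mathcal A\|\lesssim\Lambda^{-1}$.

Differentiating (6) now gives $\|h\,\partial f_i+Wf_i\|_2\lesssim\Lambda^{-1}$. The product rule gives $\|h(Wf_i)-|q|^2Wf_i\|_2\lesssim\Lambda$. Hence

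$$\big\|\partial f_i+|q|^{-2}Wf_i\big\|_{\mathcal H^2}\lesssim\Lambda^{-1}.$$

The same argument applies to $\varphi$. The lemma follows since $\rho_i=\varphi f_i$. ∎

Let $Y$ be a real symmetric $J'\times J'$ matrix with Hilbert–Schmidt norm $\|Y\|=1$. For $\Lambda\le k\le2\Lambda$ define, at the base point,

$$c^k_{\alpha\alpha'}=\sum_{ij}Y_{ij}B_k(u_\alpha\rho_i,u_{\alpha'}\rho_j).$$

**Lemma 2.** *For all $\alpha,\alpha'$,*

$$c^k_{\alpha\alpha'}\lesssim\Lambda^{-2}\langle|q|-k\rangle^{-2}\langle|q'|-k\rangle^{-2}.\tag{10}$$

*Moreover $|c^k_{\alpha\alpha'}|\gtrsim\Lambda^{-2}$ for some $\alpha,\alpha'$ for which $|z|$, $|z'|$, $\big||q|-k\big|$ and $\big||q'|-k\big|$ are all at most $\Lambda^{1/2}$.*

*Proof.* We have $\|\chi_z\rho_i\|_{H^2}\lesssim1$ and $\|\chi_z\rho_i\|_2\lesssim\langle z\rangle^{-2}$. By (8),

$$B_k(u_\alpha\rho_i,u_\alpha\rho_i)\lesssim\Lambda^{-2}\min\big(\langle|q|-k\rangle^{-4},\langle z\rangle^{-4}\big).$$

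The Cauchy–Schwarz inequality gives (10). It also shows that coefficients outside the stated range are $\lesssim\Lambda^{-3}$. Since $\max|c|\ge\sum c^2/\sum|c|$, it suffices to prove

$$\sum_{\alpha,\alpha'}|c^k_{\alpha\alpha'}|\lesssim1,\qquad\sum_{\alpha,\alpha'}|c^k_{\alpha\alpha'}|^2\gtrsim\Lambda^{-2}.\tag{11}$$

Parseval's identity on each box and the local algebra property of $H^2$ give, for every $p$,

$$\sum_\alpha|\widehat{u_\alpha\rho_i}(p)|\le C\sum_z\|\chi_z\varphi f_i\|_{H^2}\le C\|\varphi\|_{H^2}\|f_i\|_{H^2}\lesssim1 .$$

Since $\int\hat v_k=(2\pi)^3$, the first bound in (11) follows.

For the second bound, put

$$G=\sum_{ij} Y_{ij}f_i(x)f_j(y),\qquad\gamma=\varphi(x)\varphi(y)G,\qquad r=|x-y|.$$

By (2),

$$(2\pi)^{-6}\sum|c^k_{\alpha\alpha'}|^2=\iint v_k^2\gamma^2\ge\frac1{2k^2}\iint e^{-3r^2}(1-\cos2kr)\,\gamma^2 .$$

A radial integration by parts and Hardy's inequality bound the cosine integral by $Ck^{-1}\|\gamma\|_{H^1}^2\lesssim\Lambda^{-1}$. It remains to show that $\iint e^{-3r^2}\gamma^2\gtrsim1$.

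The matrix $\langle f_i,f_j\rangle=\langle\psi_i,D\psi_j\rangle$ is bounded below by a positive constant, so $\|G\|_2\ge c$. Next, $cD^2\le A\le CD^2$, and hence $A^{1/2}\le CD$. For $f=D^{1/2}\psi$ in the span of the $f_i$, it follows that

$$\langle f,|x|^2f\rangle\le C\langle\psi,D^2\psi\rangle\le C\langle\psi,A\psi\rangle\le Ce_{J'}\langle\psi,A^{1/2}\psi\rangle\le CJ^{1/3}\|f\|_2^2 .$$

So $|x|^2+|y|^2$ has mean $O(J^{1/3})$ in the probability density $G^2/\|G\|_2^2$. By (4) and Jensen's inequality, $\iint e^{-3r^2}\gamma^2\ge ce^{-CJ^{1/3}}$. ∎

Call a pair $(U,v)$ *good* if, for every choice of its first $2J$ eigenvectors $\psi_j$ and every real symmetric $2J\times2J$ matrix $Y$,

$$\max_{\Lambda\le k\le2\Lambda}\Big|\sum_{ij}Y_{ij}B_k(\rho_i,\rho_j)\Big|\ge\Lambda^{-2\nu-10}\|Y\| .\tag{12}$$

**Lemma 3.** *For large $J$, the pair (3) is good with probability at least $1-e^{-J}$.*

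*Proof.* Fix $v$ and all $\xi_\alpha$ with $|\alpha|>\Lambda^2$. Divide the range of the remaining parameters into cubes of side $1/\Lambda$. Within one cube, $U$ varies by $O(1/\Lambda)$ in supremum norm. Take its centre as base point, with $J'\in[2J,4J)$. It suffices to prove (12) for all $J'\times J'$ matrices in the continued basis, because the first $2J$ modes are orthonormal combinations of that basis.

Fix $Y$ with $\|Y\|=1$, and set $F_k=\sum Y_{ij}B_k(\rho_i,\rho_j)$. By (9), $F_k$ and its derivatives are $\lesssim\Lambda^{-6}$. Its second derivative along $u_\alpha$ and $u_{\alpha'}$ is

$$\partial\partial'F_k=2\sum_{ij} Y_{ij}\big[B_k(\partial\rho_i,\partial'\rho_j)+B_k(\rho_i,\partial\partial'\rho_j)\big].$$

At the centre, the last term is $\lesssim\Lambda^{-7}$, by (9) with $a=3$ and $b=2$. For $|q|,|q'|\in[\Lambda/2,3\Lambda]$, Lemma 1 therefore gives

$$\partial\partial'F_k-8|q|^{-2}|q'|^{-2}c^k_{\alpha\alpha'}\lesssim\Lambda^{-7}.\tag{13}$$

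The bound on third derivatives extends (13) to the whole cube, with $c^k$ still evaluated at the centre.

Let $R=J^3$ and $k_l=\Lambda+3l\lceil\Lambda^{1/2}\rceil$ for $1\le l\le R$. For each $k_l$, Lemma 2 selects a block $\{\alpha,\alpha'\}$ of one or two coordinates. Different blocks are disjoint. Freeze all other coordinates and rescale the selected ones to $[0,1]$. By (10) and (13), the Hessian of $F_{k_l}$ equals a constant matrix $\mathsf H_l$ up to errors $\lesssim\Lambda^{-2\nu-9}$. This matrix is supported on block $l$ and satisfies $\|\mathsf H_l\|\gtrsim\Lambda^{-2\nu-8}$.

Let $\mathcal B$ be the set on which $|F_{k_l}|\le\Lambda^{-2\nu-9}$ for every $l$. If $t$, $t+a$, $t+b$ and $t+a+b$ all lie in $\mathcal B$, taking second differences gives

$$|\mathsf H_l(a,b)|\le\delta\|\mathsf H_l\|\quad\text{for all }l,\qquad\text{with }\delta\lesssim\Lambda^{-1}.$$

In each block this confines $(a,b)$ to a set of volume at most $C\sqrt\delta$. The total volume of such triples $(t,a,b)$ is $\|1_{\mathcal B}*1_{\mathcal B}\|_2^2$. The dimension is at most $2R$, so the Cauchy–Schwarz inequality gives

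$$4^{-R}|\mathcal B|^4\le\|1_{\mathcal B}*1_{\mathcal B}\|_2^2\le(C\sqrt\delta)^R .$$

Thus $|\mathcal B|\le2^{-R}$ for large $J$.

The unit sphere of matrices $Y$ has a $\Lambda^{-2\nu-10}$-net with $\exp(O(J^{2.35}))$ points. A union bound over the net, together with $|F_k|\le\|Y\|$ and linearity in $Y$, completes the proof. ∎

### D. Proof of Proposition 1

Call $\xi_\alpha$ with $|\alpha|\le\Lambda^2$ and $\eta_k$ with $\Lambda\le k\le2\Lambda$ the active parameters, and fix the others. Take a good base point and $J'\in[J,2J)$.

By (4) and integration by parts, for every $m$,

$$|\langle u_\alpha,v_k*\varphi^2\rangle|\le C_m\langle z\rangle^{-m}(1+|q|/\Lambda)^{-m}.$$

By (2), the variation in (7) is therefore a combination of active directions with coefficients $\Lambda^{O(1)}$, up to an error smaller than every power of $1/\Lambda$. Equations (7) and (12) show that the differential of $\Omega$ in the active parameters satisfies

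$$d\Omega\,(d\Omega)^{\mathsf T}\ge\Lambda^{-C}.$$

Divide the active parameter space into cubes of side $\Lambda^{-C'}$, with $C'$ a large integer. Second derivatives are $\lesssim1$, so a bound of this form holds throughout each cube that contains a good point. The other cubes have total probability at most $e^{-J}$.

Condition on a cube that contains a good point. The vector field $(d\Omega)^{\mathsf T}[d\Omega\,(d\Omega)^{\mathsf T}]^{-1}Y$ moves $\Omega$ with constant velocity $Y$. This field and its divergence are bounded by $\Lambda^{O(1)}\|Y\|$. Integration by parts on the cube, including its boundary terms, gives a constant $b$ such that

$$|\mathbb E\,(\partial_Y\Psi)(\Omega)|\le\Lambda^b\|Y\|\,\|\Psi\|_\infty$$

for all smooth bounded $\Psi$. Translation by $Y$ thus changes the law of $\Omega$ by at most $\Lambda^b\|Y\|$ in total variation.

Let $\Gamma$ be an independent real symmetric matrix with density proportional to $e^{-\|\Gamma\|^2/2}$, and put $\tau=\Lambda^{-b-1}$. Replacing $\Omega$ by $\Omega+\tau\Gamma$ costs at most $2J/\Lambda$. Given $\Omega$, the ordered eigenvalues of the new matrix have density

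$$\pi(\lambda)\propto\prod_{i<j}(\lambda_j-\lambda_i)\int_{O(J')}e^{-\|O\lambda O^{\mathsf T}-\Omega\|^2/2\tau^2}\,dO .$$

This density vanishes on the boundary of the ordered region, and we extend it by zero. Its derivatives are

$$\partial_j\pi=\pi\sum_{i\ne j}\frac1{\lambda_j-\lambda_i}+r_j,\qquad\|r_j\|_1\le\frac{\mathbb E\|\Gamma\|}\tau\le\frac{2J}\tau .$$

The identity $\sum_jj\int\partial_j\pi=0$ gives

$$\int\pi\sum_{i<j}\frac{j-i}{\lambda_j-\lambda_i}\le\frac{(2J)^3}\tau .$$

All terms on the left are positive, so $\|\partial_j\pi\|_1\le\Lambda^{O(1)}$. The distance in Proposition 1 is therefore at most $e^{-J}+4J/\Lambda+\Lambda^{O(1)}|y|$. This is less than $\exp(-J^{1/3})$ for large $J$. ∎

## IV. Statistical tools and results

### A. Unfolding and the main theorem

Let $Z(\beta)=\prod_j(1-e^{-\beta e_j})^{-1}$. Determine $\beta$ from $E=-(\log Z)'$, and put $\varsigma^2=(\log Z)''$. We unfold with the usual saddle-point density,

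$$d(E)=\frac{Ze^{\beta E}}{\sqrt{2\pi\varsigma^2}},\qquad \mathcal N(E)=\int_0^Ed(E')\,dE'.\tag{14}$$

With $T=E^{1/4}$, Eq. (5) gives

$$\beta\asymp T^{-1},\qquad\varsigma^2\asymp T^5,\qquad\log d\asymp T^3,\qquad d'/d\asymp T^{-1}.\tag{15}$$

Given unfolded levels $x_k$, choose $u$ uniformly in $[0,M]$. Let $\mathcal C(I)$ be the number of levels in $u+I$. We say that the levels are *Poissonian* if, as $M\to\infty$, all joint moments of these counts in bounded intervals tend to those of the Poisson process of unit density. This includes the correlation functions of every order.

**Theorem.** *For almost every pair $(U,v)$ in (3), the following hold.*

1. *The levels $x_k=\mathcal N(E_k)$ are Poissonian.*
2. *If $v_0$ is repulsive, the exact levels $x_k=\mathcal N(E_k^{(N)})$ are Poissonian as $M,N\to\infty$ with $M\log^2M=o(\sqrt N)$.*
3. *In every stable case, the exact levels are Poissonian if $N$ grows sufficiently fast with $M$.*

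*In each case, for fixed $s,L>0$, the spacing distribution, number variance and spectral rigidity satisfy*

$$\frac{\#\{k\le M:\ x_{k+1}-x_k>s\}}M\to e^{-s},\qquad\Sigma^2(L)\to L,\qquad\langle\Delta_3(L)\rangle\to\frac L{15}.\tag{16}$$

The proof of part 1 uses only (5) and Proposition 1. We rescale the energy so that $e_1\le\frac12$ throughout the ensemble. This does not affect the unfolded levels.

Proposition 1 will be used in the following form. Let $a$ be a copy of $(e_j)_{j\le J}$, and let $g$ be an independent standard Gaussian vector in $\mathbb R^J$. For large $J$,

$$d_{\rm TV}\big((e_j)_{j\le J},\ a+\sigma g\big)\le2e^{-J^{1/3}}\qquad\text{if }0<\sigma\le e^{-J^{0.362}}.\tag{17}$$

### B. The mean level density

**Lemma 4.** *For large $\ell$, with probability at least $1-3e^{-\ell^{1/3}}$,*

$$\Big|\sum_{j\le\ell}e^{ite_j}\Big|\le\frac\ell2\tag{18}$$

*for all $t$ with $\exp(\ell^{0.4})\le|t|\le\exp(\ell^{0.99})$.*

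*Proof.* Apply (17) with $J=\ell$ and $\sigma=\exp(-\ell^{0.38})$. Given $a$, the summands are independent and their means have modulus $e^{-\sigma^2t^2/2}=o(1)$. By Hoeffding's inequality, the modulus of the sum exceeds $\ell/4$ with probability at most $4e^{-c\ell}$. When $|g|\le\ell$, its derivative in $t$ is $O(\ell^{4/3})$. A union bound over a grid of spacing $1/\ell$ finishes the proof. ∎

By the Borel–Cantelli lemma, there is almost surely an integer $t_*\ge e^7$ such that

$$\text{(18) holds with }\ell=\lfloor\log^2|t|\rfloor\text{ for all }|t|\ge t_*.\tag{19}$$

Fix a value of $t_*$. Constants may now depend on it. For a large integer $E=T^4$, set

$$J=T^8,\qquad t_0=e^{T^{3/2}},\qquad\sigma=e^{-T^{2.9}},\qquad t_1=e^{T^{2.95}}.$$

Call $a\in\mathbb R^J$ *regular* if it satisfies (5) and, with $\ell(t)=\lfloor\min(\log^2|t|,T^3)\rfloor$,

$$\Big|\sum_{j\le\ell(t)}e^{ita_j}\Big|\le\tfrac23\,\ell(t)\qquad\text{for }t_*\le|t|\le t_1 .\tag{20}$$

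Until Sec. IV D, we fix a regular $a$ and compute $Z,\beta,\varsigma,d$ from its $J$ entries. The estimates (15) still hold, and all bounds below are uniform in $a$. Define

$$\mathbb P_\beta(n)=\frac{e^{-\beta n\cdot a}}Z\quad(n\in\mathbb N_0^J),\qquad\Phi(t)=\mathbb E_\beta e^{it\,n\cdot a},\qquad p(y)=\frac1{2\pi}\int_{-t_0}^{t_0}\Phi(t)e^{-ity}\,dt .$$

**Lemma 5.** *Uniformly for $|y-E|\le2$, $p(y)=(1+o(1))(2\pi\varsigma^2)^{-1/2}$.*

*Proof.* With $\zeta_j=e^{-\beta a_j}$,

$$|\Phi(t)|^{-2}=\prod_j\Big[1+\frac{2\zeta_j(1-\cos ta_j)}{(1-\zeta_j)^2}\Big]\ge\prod_{j\le T^3}\big[1+cT^2j^{-2/3}(1-\cos ta_j)\big].\tag{21}$$

For $|t|\le c_0$, with $c_0$ small, (5) gives

$$\sum_{j\le T^3}(1-\cos ta_j)\ge cT^3\min(1,t^2T^2).$$

This is immediate when $|t|T$ is small. Otherwise it follows because the sum equals $3T^3\int_0^1(1-\cos\kappa tTu)\,u^2du+O(1+|t|T^3)$.

The third derivative of $\log\Phi$ is $O(T^6)=o(\varsigma^3)$. By dominated convergence, the range $|t|\le c_0$ supplies the Gaussian main term.

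For $t_*\le|t|\le t_0$, write $\ell=\ell(t)$. By (20), at least $\ell/12\ge4$ indices $j\le\ell$ satisfy $1-\cos ta_j\ge\frac16$. Keep four of their factors in (21) in full, and bound the others below by $1+c$. This gives $|\Phi(t)|\le CT^{-4}\ell^{4/3}e^{-c\ell}$, whose integral in $t$ is $O(T^{-4})$.

For $c_0\le|t|\le t_*$, apply (20) at $mt$, where $m=\lceil t_*/c_0\rceil$. Since $1-\cos m\theta\le m^2(1-\cos\theta)$, we again get $|\Phi(t)|\le CT^{-4}$. Both remainders are $o(\varsigma^{-1})$. ∎

### C. Correlations of the levels

Put $e=a+\sigma g$ and $w(n)=e^{\beta(E-n\cdot a)}=Ze^{\beta E}\,\mathbb P_\beta(n)$. Fix $m$, and take intervals $\mathcal I_1,\dots,\mathcal I_m\subset[E-1,E+2]$ of length $O(1/d)$. Define

$$\mathcal S(\mathcal I_1,\dots,\mathcal I_m)=1_{|g|\le J}\sum_{n^1,\dots,n^m\ {\rm distinct}}\ \prod_{i=1}^mw(n^i)\,1(n^i\cdot e\in\mathcal I_i).$$

Every contributing $n$ has $|n\cdot a-E|\le3$. Hence $w(n)=1+o(1)$ and $|n|\le CE$.

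**Lemma 6.** *Let $b(\mathcal I)=Ze^{\beta E}\int_{\mathcal I}p$. Then*

$$\mathbb E_g\,\mathcal S(\mathcal I_1,\dots,\mathcal I_m)=\prod_ib(\mathcal I_i)+O(e^{-T}).$$

*Proof.* In a tuple of occupation vectors, call a mode *private* to $n^i$ if $n^i$ has one quantum there and the other vectors have none. Under the product of the laws $\mathbb P_\beta$, each mode $j\in[T^3/2,T^3]$ is private to $n^i$ with probability at least $c$, independently in $j$. Except with probability $e^{-cT^3}$, every vector therefore has a private mode. Such a tuple is linearly independent.

*Dependent tuples.* Suppose that a contributing tuple has rank $r<m$. After relabelling, let $n^1,\dots,n^r$ be a basis of its span, and write $n^{r+1}=\sum_{i\le r}\lambda_in^i$.

If every basis vector had a private mode within the basis, each $\lambda_i$ would be a nonnegative integer. All the energies lie within 3 of $E$, so $\sum\lambda_i=1$. This contradicts distinctness. The basis therefore lies in an event of probability at most $e^{-cT^3}$.

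A vector in the span is determined by $r$ suitable coordinates, so each basis has $E^{O(1)}$ completions. The Gram matrix of the basis has determinant at least 1. Hence the Gaussian density of $(n^i\cdot e)_{i\le r}$ is at most $\sigma^{-r}$. Since $Ze^{\beta E}|\mathcal I_i|=O(\varsigma)$, dependent tuples contribute at most

$$E^{O(1)}\sigma^{-m}e^{-cT^3}=O(e^{-T}).$$

*Independent tuples.* Let $\mathcal G$ be the set of positive definite integer $m\times m$ matrices with diagonal entries at most $E^3$. It has $E^{O(1)}$ elements, each with smallest eigenvalue at least $E^{-C}$. The Gram matrix $(n^i\cdot n^{i'})$ of a contributing independent tuple lies in $\mathcal G$. We impose this condition and drop the factor $1_{|g|\le J}$, at a cost $\exp(CT^3-cJ^2)$.

The resulting expectation is $(Ze^{\beta E})^m\int_{\prod\mathcal I_i}q(y)\,dy$, where

$$q(y)=\int_{\mathbb R^m}\frac{dt}{(2\pi)^m}\,e^{-it\cdot y}\sum_{G\in\mathcal G}e^{-\sigma^2t\cdot Gt/2}\,\Phi_G(t),\qquad\Phi_G(t)=\mathbb E_\beta\Big[1_{{\rm Gram}=G}\,e^{i\sum_it_i\,n^i\cdot a}\Big].$$

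We split the integral into three ranges.

For $|t|_\infty>t_1$, the Gaussian factor makes the contribution $O(e^{-T^3})$.

Next suppose that $t_0<|t_i|=|t|_\infty\le t_1$. Write $1_{{\rm Gram}=G}$ as a Fourier integral over angles $\theta_{ii'}$, $i\le i'$. For fixed angles, the expectation factorizes over the modes. Consider a mode $j\in[T^3/12,T^3]$. The empty configuration and the one with a single quantum in $n^i$ both have probability at least $c$. The factor of this mode therefore has modulus at most

$$1-c\,[1-\cos(t_ia_j+\theta_{ii})].$$

By (20), the brackets sum over these modes to at least $T^3/6-O(1)$, whatever the value of $\theta_{ii}$. So $|\Phi_G(t)|\le e^{-cT^3}$, and this range contributes at most $E^{O(1)}t_1^me^{-cT^3}$.

Finally, for $|t|_\infty\le t_0$, the Gaussian factor is $1+O(\sigma)$. The Gram matrix lies outside $\mathcal G$ with probability $O(e^{-cT^3})$. This follows from the private-mode bound and from

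$$\mathbb P_\beta(|n|^2>E^3)\le Z(\beta/2)\,e^{-c\beta E^{3/2}}\le e^{-cT^5}.$$

Hence the sum over $G$ equals $\prod_i\Phi(t_i)+O(\sigma)$.

Altogether $q(y)=\prod_ip(y_i)+O(\sigma t_0^m)$. Integrating over the intervals proves the lemma. ∎

Now fix bounded intervals $I_1,\dots,I_m$, and put

$$X(x)=\mathcal S(x+I_1/d,\dots,x+I_m/d).$$

Lemmas 5 and 6 give $\mathbb E_gX(x)\to\prod|I_i|$, uniformly for $x\in[E,E+1]$.

If $|x-x'|>C/d$, the two families of intervals are disjoint. Then $X(x)X(x')$ is a sum $\mathcal S$ with $2m$ intervals, and Lemma 6 bounds the covariance by $O(e^{-T})$. The remaining pairs $(x,x')$ have area $O(1/d)$. On them we use $\mathbb E_gX(x)^2=O(1)$, which holds because all factorial moments are bounded. Therefore

$$\operatorname{Var}_g\int_E^{E+1}X(x)\,dx=O(e^{-T}).\tag{22}$$

### D. Proof of the theorem

*Almost sure convergence for the first $J$ modes.* For $\beta\asymp1/T$, replacing $a$ by $a+\sigma g$ with $|g|\le J$ changes $\log Z$ and its derivatives by less than any power of $1/T$. The same is true of restoring the modes $j>J$. The corresponding densities $d$ thus agree up to a factor $1+o(1)$. Such factors are absorbed by slightly enlarging or shrinking the $I_i$.

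For the true frequencies, let

$$R_E=\int_E^{E+1}\ \sum_{n^1,\dots,n^m\in\mathbb N_0^J\ {\rm distinct}}\ \prod_i1\big(n^i\cdot e\in x+I_i/d\big)\,dx,$$

with $d$ computed from $(e_j)_{j\le J}$. Fix $\delta>0$. Consider the event that $\big|R_E-\prod|I_i|\big|>\delta$ while (19) holds for $t_*\le|t|\le t_0$. It depends only on $(e_j)_{j\le J}$, so by (17) we may estimate it for $e=a+\sigma g$.

If this event occurs and $|g|\le J$, then $a$ satisfies (20) for $|t|\le t_0$, because $t_0\sigma J\to0$. By Lemma 4 with $\ell=\lfloor T^3\rfloor$, the vector $a$ satisfies the rest of (20) except with probability $O(e^{-T})$. For regular $a$, we apply (22) and Chebyshev's inequality. The event thus has probability $O(e^{-T})$, which is summable over integers $E$.

Apply the Borel–Cantelli lemma for all integers $t_*$ and $m$, and all rational $\delta$ and $I_i$. Almost surely,

$$R_E\to\prod_i|I_i|.\tag{23}$$

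Monotonicity extends this to all bounded intervals.

*The modes $j>J$.* Fix such a realization, and let $\mathcal C_0(\mathcal I)$ count the vectors $n\in\mathbb N_0^J$ with $n\cdot e\in\mathcal I$. The number of omitted levels in $x+I/d$ is

$$\sum_{n'}V_{n'}(x),\qquad V_{n'}(x)=\mathcal C_0(x-n'\cdot e+I/d).$$

Here $n'\ne0$ is supported on $j>J$ and has $n'\cdot e\le E+2$. Each of its quanta has energy at least $cT^{8/3}$. It therefore has $O(T^{4/3})$ quanta among $O(E^3)$ modes, and there are at most $\exp(CT^{4/3}\log T)$ such vectors.

In the norms of $L^r([E,E+1])$,

$$\|V_{n'}\|_1\le\frac{|I|}d\,Ze^{\beta(E+2-n'\cdot e)}\le e^{-cT^{5/3}}.$$

Adding $r$ quanta to the first mode is injective, so $\mathcal C_0(\mathcal I)\le\mathcal C_0(\mathcal I+re_1)$. Since $e_1\le\frac12$, each half of $[E,E+1]-n'\cdot e$ can be moved into $[E,E+1]$ in this way. Then (23) gives $\|V_{n'}\|_{2m}=O(1)$, uniformly in $n'$. The inequalities of Hölder and Minkowski yield

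$$\Big\|\sum_{n'}V_{n'}\Big\|_m\le\exp\big(CT^{4/3}\log T-c_mT^{5/3}\big)\to0 .$$

So (23) also holds for the complete spectrum.

*Unfolding.* By (15), $d(x)/d(E)\to1$ uniformly on $[E-1,E+2]$. Thus (23) gives the Poisson moments when $u$ is uniform on $[\mathcal N(E),\mathcal N(E+1)]$. The average over $[0,M]$ is a weighted average over these windows. Any fixed initial segment has vanishing weight, and so does the last incomplete window. This proves part 1.

*The $N$-body levels.* By (15), levels with $\mathcal N(E_k)\le2M$ have $E_k\le C(\log M)^{4/3}$, and the density near them is $O(M)$. For repulsive $v$, (B2) gives

$$\big|\mathcal N(E_k^{(N)})-\mathcal N(E_k)\big|\le CM\log^2M\;N^{-1/2}\to0$$

for all these levels. Higher levels stay above $3M/2$, because both lists are ordered. Enlarging and shrinking the test intervals proves part 2. The same argument with (B1) proves part 3.

*Spacings and rigidity.* The Poisson law is determined by its moments, so $\mathbb P(\mathcal C([0,s])=0)\to e^{-s}$. The first moment gives $x_M/M\to1$. Hence

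$$\frac1M\sum_{k\le M}(x_{k+1}-x_k-s)_+\to e^{-s}.$$

These functions of $s$ are convex, so their one-sided derivatives converge. This is the first limit in (16). The second limit is the convergence of the variance of $\mathcal C([0,L])$.

Finally, $\Delta_3(L)$ is a bounded quadratic form in the function $t\mapsto\mathcal C([0,t])$ on $L^2[0,L]$. By convergence of second moments and dominated convergence, its mean tends to the Poisson value $L/15$. ∎

## V. Concluding remarks

The Poisson behaviour suggested numerically in [3] is an exact limit law for the mean-field gas. It holds for correlations of every order and for the complete spectrum of (1), without selecting a family of collective states. Since $\varepsilon$ may be arbitrarily small, every stable pair of potentials is a uniform limit of pairs with this law. In particular, for a generic stable attractive condensate, neither level repulsion nor a peak of positive weight at $s=0$ survives in the limit.

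Some perturbation is necessary. Suppose that $e_i=e_j$ for some $i\ne j$, as happens in a spherical trap with a central force. Then every level with $n_i\ge1$ is degenerate. The number of these levels below $E$ equals the number of all levels below $E-e_i$. If the spectrum were Poissonian, (15) would make this a fraction $1-o(1)$ of the levels below $E$, contradicting (16).

Our theorem concerns bounded potentials with mean-field scaling, and does not cover the hard-core potential used in [3]. It gives no rate of convergence, so it does not describe the level repulsion seen there among the first few hundred levels. The bound $M\log^2M=o(\sqrt N)$ comes only from the error in (B2). Whether collisions between quasiparticles produce Wigner statistics farther up the spectrum remains open.
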